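\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Cn}{\mathcal{C}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Cutoff at the cover time for lamplighter walks on supercritical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lamplighter walk over the giant cluster $\Cn$ of Bernoulli bond percolation in a box of $\Z^d$, for $d \ge 3$ and $p_c<p<1$.
We prove that it has a total variation cutoff at the cover time of $\Cn$.
Over the torus $\Z_n^d$ the cutoff occurs at half the cover time, and the same location has been stated in the literature for percolation clusters.
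Our result shows that this statement is false for $\Cn$.
Until almost the cover time, the walk misses a connected set with many more than $\log n$ vertices, hidden behind a vertex of large effective resistance.
\end{abstract}

\section{Introduction}
The lamplighter walk turns the covering of a graph into a problem about mixing.
A walker randomizes a lamp at each vertex it visits, and the lamps are near equilibrium once the unvisited set can no longer be detected from them.
The mixing time is comparable to the cover time of the underlying graph; see \cite[Chapter 19]{LPW} for this fact and for background.

Whether there is a cutoff, and where, depends on the geometry of the last vertices to be visited.
The first examples were analysed by H\"aggstr\"om and Jonasson \cite{HJ}.
Peres and Revelle \cite{PR} proved cutoff at the cover time for the two-dimensional torus, where the walk leaves large discs unvisited.
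Miller and Peres \cite{MP} proved cutoff at half the cover time for a class of uniformly locally transient graphs, which includes the tori of dimension $d\ge3$.
The factor $1/2$ also appears for transient fractal graphs \cite{DKN}, and thin tori give the values between $1/2$ and $1$ \cite{DDMP}.

Supercritical percolation clusters in dimension $d \ge 3$ are listed among the examples in \cite{MP}.
However, Abe \cite{Ab} showed that the giant cluster in a box of side $2n+1$ has resistance diameter of order $\log n$ and cover time of order $n^d(\log n)^2$.
(The latter order had been announced in \cite{BM}.)
His upper bounds come from flows along Kesten grids, and his lower bounds from dangling paths of logarithmic length.
Such paths violate the hypotheses of \cite{MP} (see Remark \ref{rem_MP}).
This leaves the order of the mixing time known, but the existence and location of a cutoff undecided.

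In this paper we settle both questions for every $d\ge3$ and every $p\in(p_c,1)$.
We start from Abe's idea that vertices of logarithmic resistance are the last to be visited.
We show that a large ``chamber'' can be hung behind any such vertex, with negligible loss in probability and in resistance.
An unvisited chamber is easy to detect, and this moves the cutoff to the full cover time.

We now fix notation.
Under $\Pp$, the nearest-neighbour edges of $\Z^d$ are independently open with probability $p$.
Let $p_c=p_c(\Z^d)$ be the critical probability and $\theta$ the probability that the origin lies in an infinite open cluster.
Put $B(n):=[-n,n]^d\cap\Z^d$. Among the components of the graph formed by the open edges inside $B(n)$, let $\Cn$ be the largest.

For a finite connected graph $G=(V,E)$, let $X$ be the lazy simple random walk, which stays put with probability $1/2$.
We write $P$ for its transition matrix, $\pi(x)=\deg(x)/(2|E|)$ for its stationary law, and $\tau_x$ for the hitting time of $x$. Set
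$$\tau_{\mathrm{cov}}:=\max_{x\in V}\tau_x,\qquad \tcov(G):=\max_{a\in V}E_a(\tau_{\mathrm{cov}}).$$
The lamplighter walk has state space $\{0,1\}^V\times V$.
In one step, the lamp at the walker is replaced by a fair coin, the walker makes one step of $X$, and the lamp at its new position is replaced by a fair coin.
The stationary law is the product of the uniform law and $\pi$.
Let $\Delta_G(t)$ be the total variation distance to this law at time $\lfloor t\rfloor$, maximized over initial states.
Finally, put
$$\eta:=\frac1{10d^2}.$$

\begin{thm}\label{main}
Let $d\ge3$ and $p\in(p_c,1)$. There exists $c_1>0$ such that, with $w_n:=c_1n^d(\log n)^{2-\eta/2}$, we have $\Pp$-a.s.
$$\lim_{n\to\infty}\Delta_{\Cn}\big(\tcov(\Cn)-w_n\big)=1,\qquad \lim_{n\to\infty}\Delta_{\Cn}\big(\tcov(\Cn)+w_n\big)=0.$$
Since $w_n=o(\tcov(\Cn))$, the lamplighter walk over $\Cn$ has a cutoff at $\tcov(\Cn)$.
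\end{thm}

\begin{rem}\label{rem_MP}
The example in \cite{MP} is the infinite cluster intersected with growing balls, and the threshold asserted there is $\frac12\tcov$.
Theorem \ref{main} disproves this for the giant component in $\ell^\infty$-balls.
The general theorems of \cite{MP} are not affected.
They assume a uniform bound on the Green function up to the mixing time, and on $\Cn$ this function is of order $\log n$ at the tips of the paths in \cite[Lemma 2.6]{Ab}.
\end{rem}

The first limit in Theorem \ref{main} comes from a statement about the walk alone.

\begin{thm}\label{late}
In the setting of Theorem \ref{main}, the following holds $\Pp$-a.s.
For large $n$ there is a family $\mathcal K_n$ of disjoint connected subsets of $\Cn$, each with at least $(\log n)^{1+\eta}$ vertices, such that
$$\lim_{n\to\infty}\min_{a\in\Cn}P_a\big(\text{some $K\in\mathcal K_n$ is not visited by time }\tcov(\Cn)-w_n\big)=1.$$
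\end{thm}

\begin{rem}
Miller and Peres also consider the marking of $G$ by fair coins on the range of the walk and by zeros elsewhere.
Our lower bound looks only at the lamps. Hence the threshold for this marking to be close to uniform is also $\tcov(\Cn)$.
\end{rem}

\begin{rem}
We do not claim that the window $w_n$ is optimal.
We also do not treat $d=2$, since the construction in Subsection \ref{sub_stretch} needs three directions.
\end{rem}

The paper is organized as follows.
Section \ref{sec_perc} contains the percolation estimates and expresses hitting times through local resistances.
In Subsection \ref{sub_mix} we deduce both theorems from Proposition \ref{key}, which says that chambers are almost free.
That deduction uses the method of Matthews \cite{Ma} and the test for a large unlit region from \cite{PR}.
Sealing off a chamber has a cost of surface order, as in the classical lower bound for large finite clusters \cite{ADS}.
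The difficulty is to reach the chamber.
A vertex of large resistance may lie inside a tightly folded path, and a tunnel drilled from it would either cut this path or short-circuit it.
In Subsection \ref{sub_stretch} we therefore stretch the lattice along two surfaces through the vertex, which opens an empty channel where the surfaces meet.
In Subsection \ref{sub_key} we choose the surfaces at random and prove Proposition \ref{key}.

The letters $c$ and $C$ stand for positive constants that depend only on $d$ and $p$ and may change at each occurrence.
From now on $d\ge3$ and $p\in(p_c,1)$ are fixed, $n$ is large, and we abbreviate $L:=\log n$ and $B:=B(n)$.

\section{Percolation estimates}\label{sec_perc}
Distances and diameters refer to the $\ell^\infty$-norm unless stated otherwise, and $B(x,r):=\{z\in B:|z-x|_\infty\le r\}$.
Open clusters are taken in $B$ unless another set is named.
For $f:B\to\mathbb R$ and an edge $e=\{u,v\}$, put $|\nabla f(e)|:=|f(u)-f(v)|$.
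Let $\En(f)$ be the sum of $|\nabla f(e)|^2$ over the open edges of $B$.

\medskip\noindent(1) Known properties of $\Cn$

\begin{lem}\label{known}
There exist $\kappa,\kappa',c_0>0$ such that the following hold $\Pp$-a.s.\ for large $n$.

(a) $|\Cn|\ge cn^d$, and every open path in $B$ of diameter at least $\kappa L$ lies in $\Cn$.

(b) Every $x\in\Cn$ is the first vertex of a self-avoiding open path in $B$ that has at most $\kappa'L$ edges and ends at distance at least $2\kappa L$ from $x$.

(c) The effective resistance between any two vertices of $\Cn$ is at most $c_0L$, and $\tcov(\Cn)\ge cn^dL^2$.
\end{lem}
Part (a) is \cite[Remark 2.2]{Ab}.
Part (b) is the chemical distance bound \cite[Lemma 2.3]{Ab}, applied to $x$ and a vertex of $\Cn$ at distance $\lceil2\kappa L\rceil$ from $x$.
Part (c) is contained in \cite[Theorems 1.1 and 1.5]{Ab}; laziness only doubles the cover time.

\medskip\noindent(2) Extending a function across closed edges

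\smallskip
Call a lattice cube $Q$ of side $k$ \emph{good} if two conditions hold.
First, each subcube of side $\lceil k/4\rceil$ contains an open path of diameter at least $k/10$.
Second, all open paths in $Q$ of diameter at least $k/10$ lie in one open cluster of $Q$.
By \cite[Theorem 3.1]{Pi} (see also \cite{AP}),
\begin{equation}\label{goodcube}
\Pp(Q\text{ is not good})\le Ce^{-ck}.
\end{equation}
A vertex $z\in B$ is \emph{$k$-good} if all cubes of side $k$ inside $B(z,10k)$ are good.

\begin{lem}\label{extension}
Let $C\le k\le n/20$. For each $f:B\to\mathbb R$ there exists $F:B\to\mathbb R$ with the following properties.

(a) $F=f$ on open clusters of diameter at least $k$, and $F$ is constant on every other open cluster. In particular $\En(F)\le\En(f)$.

(b) $F(z)=0$ whenever $f$ vanishes on $B(z,2k)$.

(c) If $e$ is an edge of $B$, open or closed, with a $k$-good endpoint $z$, then
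$$|\nabla F(e)|^2\le Ck^d\sum_{e'\text{ open in }B(z,10k)}|\nabla f(e')|^2.$$
\end{lem}
{\it Proof.}
Call a cluster large if its diameter is at least $k$, and put $F=f$ on large clusters.
In each remaining cluster choose one vertex.
If some vertex $u$ of a large cluster lies within distance $k$ of the chosen vertex, give the cluster the value $f(u)$ for one such $u$. Otherwise give it the value $0$.
This yields (a) and (b).

Let $z$ be $k$-good.
Two cubes of side $k$ in $B(z,10k)$ that differ by a unit shift share a subcube of side $\lceil k/4\rceil$.
So the distinguished clusters of all these cubes belong to a single open cluster $\mathcal D$ of $B(z,10k)$.
It is part of a large cluster and comes within distance $k$ of every vertex of $B(z,10k)$.
It also contains every vertex of a large cluster within distance $2k+1$ of $z$, since an open path from such a vertex to distance $\lceil k/10\rceil$ fits into one of the cubes.
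Thus the values of $F$ at the endpoints of $e$ are values of $f$ at two vertices of $\mathcal D$.
Join these vertices by a self-avoiding path in $\mathcal D$ and use the Cauchy--Schwarz inequality. $\Box$

\medskip\noindent(3) Heat kernel

\smallskip
A bound of the next kind appears in \cite{MR}. We derive the form we need by Nash's method.

\begin{lem}\label{heat}
There exists $A>0$ such that $\Pp$-a.s., for large $n$, the lazy walk on $\Cn$ satisfies
$$\Big|\frac{P^t(x,y)}{\pi(y)}-1\Big|\le L^An^dt^{-d/2}\qquad(x,y\in\Cn,\ t\ge1).$$
\end{lem}
{\it Proof.}
By (\ref{goodcube}) and the Borel--Cantelli lemma, all vertices of $B$ are $\lceil L^2\rceil$-good for large $n$.
Take a function $g$ on $\Cn$ with $\pi$-mean zero, set it to zero elsewhere, and let $F$ be given by Lemma \ref{extension} with $k=\lceil L^2\rceil$.
The sum of $|\nabla F(e)|^2$ over all edges of $B$ is at most $L^C\En(g)$.

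Let $q:=2d/(d-2)$ and take norms on $\Cn$ with respect to the degree measure.
The Sobolev inequality for the lattice box gives
$\|g\|_q^2\le4\min_{a\in\mathbb R}\|g-a\|_q^2\le L^C\En(g)$.
By H\"older's inequality,
$$\|g\|_2^{2+4/d}\le L^C\En(g)\|g\|_1^{4/d}.$$
Apply this to $g_t^x:=P^t(x,\cdot)/\deg(\cdot)-1/(2|E(\Cn)|)$, which has $\|g^x_t\|_1\le2$, and put $u_t:=\|g_t^x\|_2^2$.
Laziness gives $I-P^2\ge I-P$, so
$$u_t-u_{t+1}\ge\tfrac12\En(g_t^x)\ge L^{-C}u_t^{1+2/d}.$$
As $u_0\le1$, it follows that $u_t\le L^C(1+t)^{-d/2}$.
The lemma follows from $g^x_{t+t'}(y)=\langle g_t^x,g_{t'}^y\rangle$ and the Cauchy--Schwarz inequality. $\Box$

\medskip\noindent(4) Local resistances and hitting times

\smallskip
Let $\rho_R(x)\in(0,\infty]$ be the effective resistance between $x$ and $B\setminus B(x,R)$ in the graph of open edges of $B$. Set
$$T:=\lceil L^{2A+3}\rceil,\qquad M:=4|E(\Cn)|.$$
By Lemma \ref{known}, $M$ is of order $n^d$, and $\rho_T(x)\le\rho_{2T}(x)\le c_0L$ for $x\in\Cn$.

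\begin{lem}\label{hitting}
$\Pp$-a.s., for large $n$, all $a,x\in\Cn$ satisfy
$E_a\tau_x\le M\rho_T(x)+Cn^d$.
If $|a-x|_\infty>T$, they also satisfy $E_a\tau_x\ge M\rho_{2T}(x)-Cn^d$.
\end{lem}
{\it Proof.}
Fix $x$ and put $\zeta(a):=\sum_{t\ge0}(P^t(a,x)/\pi(x)-1)$.
Then $(I-P)\zeta=\mathbf 1_x/\pi(x)-1$, and therefore $E_a\tau_x=\zeta(x)-\zeta(a)$.
By Lemma \ref{heat}, the terms with $t>T$ contribute at most $n^d$ in absolute value.
Hence $\zeta(a)\ge-2n^d$ for every $a$.
Moreover $|\zeta(a)|\le2n^d$ if $|a-x|_\infty>T$, because then $P^t(a,x)=0$ for $t\le T$.

Let $R\in\{T,2T\}$ and let $\sigma$ be the exit time from $B(x,R)$.
Started from $x$, the walk spends an expected time $2\deg(x)\rho_R(x)=\pi(x)M\rho_R(x)$ at $x$ before $\sigma$, and at most $4d\rho_R(x)$ at any other vertex.
In particular $E_x\sigma\le L^C$. Optional stopping gives
$$\zeta(x)=M\rho_R(x)-E_x\sigma+E_x\zeta(X_\sigma)=M\rho_R(x)+O(n^d).$$
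Both bounds follow. $\Box$

\medskip\noindent(5) Deep vertices and chambers

\smallskip
From here on we use
$$k:=\lceil L^\eta\rceil,\qquad\eps:=L^{-\eta/2},$$
and a vertex is \emph{bad} if it is not $k$-good.
For $x\in B$ and $r\ge0$, let $\mathcal A_x(r)$ be the event that
\begin{itemize}
\item[(A1)] $x$ is the first vertex of a path as in Lemma \ref{known} (b);
\item[(A2)] $B(x,3T)$ contains at most $(41k)^dL$ bad vertices;
\item[(A3)] $r\le\rho_T(x)<\infty$.
\end{itemize}
Let $\mathcal B_x(r)$ be the event that there are $b\in B(x,L)$ and $K\subset B(x,L)$ such that
\begin{itemize}
\item[(B1)] $K$ is connected by open edges inside $K$, $|K|\ge L^{1+\eta}$, and exactly one open edge joins $K$ to $B\setminus K$, its outer endpoint being $b$;
\item[(B2)] an open path in $B(x,T)$ joins $b$ to a vertex at distance at least $\kappa L$ from $b$;
\item[(B3)] $\rho_{2T}(b)\ge r$.
\end{itemize}
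We call $K$ a \emph{chamber} and $b$ its \emph{door}.
Both events depend only on the edges in $B(x,4T)$.

\begin{lem}\label{regular}
$\Pp$-a.s., for large $n$, the event $\mathcal A_x(r)$ holds for every $x\in\Cn$ and $r\le\rho_T(x)$.
\end{lem}
{\it Proof.}
By Lemma \ref{known}, only (A2) needs an argument.
If it fails, a greedy choice produces $\lceil L\rceil$ bad vertices in $B(x,3T)$ at mutual distances greater than $20k$.
Such vertices are bad independently.
By (\ref{goodcube}), the probability of failure is at most $(CT^dk^de^{-ck})^{\lceil L\rceil}\le e^{-ckL}$.
This is summable over $x\in B$ and $n$. $\Box$

\section{Proof of Theorem \ref{main} and Theorem \ref{late}}
\subsection{Mixing time estimate}\label{sub_mix}
In this subsection we reduce the theorems to the following comparison.

\begin{prop}\label{key}
For large $n$, all $x\in B$ and all $r\ge\eps L$,
$$\Pp\big(\mathcal B_x((1-\eps)r)\big)\ge e^{-\eps L}\,\Pp\big(\mathcal A_x(r)\big).$$
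\end{prop}

We need two general bounds. The second is the Laplace transform version of Matthews' argument \cite{Ma}.

\begin{lem}\label{general}
Let $G=(V,E)$ be a finite connected graph with $|V|\ge2$, and let $0<\delta<1/2$.
Put $H_x:=\max_aE_a\tau_x$ and $H:=\max_xH_x$.

(a) For all $a,x\in V$ and $t\ge0$, $P_a(\tau_x>t)\le\delta^{-1}\exp(-(1-\delta)t/H_x)$.

(b) Suppose that $S\subset V$ has at least two elements and that $E_u\tau_v\ge h>0$ for distinct $u,v\in S$. Then for every $a\in V$,
$$P_a\Big(\max_{v\in S}\tau_v\le(1-2\delta)h\log|S|\Big)\le C\exp\big(-\delta^2(h/H)^2\log|S|\big).$$
\end{lem}
{\it Proof.}
We have $\tau_x^j\le j!\sum_{0\le t_1\le\dots\le t_j}\mathbf 1\{\tau_x>t_j\}$.
The Markov property then gives $E_a\tau_x^j\le j!H_x^j$.
Thus $E_a\exp((1-\delta)\tau_x/H_x)\le1/\delta$, which proves (a).

For (b), put $\lambda:=\delta h/H^2$ and $q:=(1-\delta)\lambda h<1/2$. For distinct $u,v\in S$,
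$$E_ue^{-\lambda\tau_v}\le1-\lambda h+\lambda^2H^2=1-q.$$
Order $S$ uniformly at random, independently of the walk.
Let $\sigma_j$ be the time needed to visit the first $j$ elements, and put $\psi_j:=Ee^{-\lambda\sigma_j}$.
Given the walk and the unordered set of these $j$ elements, the event $\{\sigma_j>\sigma_{j-1}\}$ has probability $1/j$.
Hence, for $j\ge2$, the strong Markov property at $\sigma_{j-1}$ gives
$$\frac{\psi_j}j\le(1-q)E\big(e^{-\lambda\sigma_{j-1}};\sigma_j>\sigma_{j-1}\big)=(1-q)\Big(\psi_{j-1}-\Big(1-\frac1j\Big)\psi_j\Big).$$
So $\psi_j\le\psi_{j-1}/(1+q/j)$, and $\psi_{|S|}\le C|S|^{-q}$.
Markov's inequality completes the proof. $\Box$

\medskip\noindent{\it Proof of Theorems \ref{main} and \ref{late} via Proposition \ref{key}.}
For integers $0\le j\le c_0/\eps$, define the deterministic numbers
$$r_j:=j\eps L,\qquad\mu_j:=\sum_{x\in B}\Pp(\mathcal A_x(r_j)),\qquad\Psi:=\max_jr_j\log(1+\mu_j).$$
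Note that $r_j\le c_0L$ and $\log(1+\mu_j)\le(d+1)L$.
Split $B$ into the $(10T)^d$ residue classes modulo $10T\Z^d$.
For fixed $r$, the events $\mathcal A_x(r)$ are independent as $x$ ranges over one class, and so are the events $\mathcal B_x(r)$.

\medskip\noindent Step 1: Covering all vertices.
A sum of independent indicators with mean $\mu$ exceeds $2\mu+L^2$ with probability at most $e^{-L^2}$.
We apply this to each class and each $j$.
By the Borel--Cantelli lemma and Lemma \ref{regular}, $\Pp$-a.s.\ for large $n$, the sets
$$V_j:=\{x\in\Cn:r_j\le\rho_T(x)<r_j+\eps L\}$$
satisfy $|V_j|\le2\mu_j+(10T)^dL^2\le e^{\eps L}(1+\mu_j)$.
They cover $\Cn$, and Lemma \ref{hitting} gives $H_x\le M(r_j+2\eps L)$ on $V_j$.
Choose $C_1$ so that for all $j$,
$$(1-\eps)^{-1}(r_j+2\eps L)\big(\log(1+\mu_j)+2\eps L\big)\le\Psi+C_1\eps L^2,$$
and put $t_+:=M(\Psi+C_1\eps L^2)$.
Lemma \ref{general} (a) with $\delta=\eps$ and a union bound give, for $u\ge0$,
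\begin{equation}\label{upper}
\max_aP_a(\tau_{\mathrm{cov}}>t_++u)\le C\eps^{-2}e^{-\eps L}e^{-cu/(ML)}.
\end{equation}
In particular $\tcov(\Cn)\le t_++ML$.
Comparing with Lemma \ref{known} (c), we obtain the deterministic bound $\Psi\ge cL^2$ for large $n$.

\medskip\noindent Step 2: Missing a chamber.
Let $j$ attain the maximum in $\Psi$, and write $r=r_j$ and $\mu=\mu_j$.
Since $\Psi\ge cL^2$, we have $r\ge cL$ and $\mu\ge n^c$.
By Proposition \ref{key}, there is a deterministic residue class in which the expected number of $x$ satisfying $\mathcal B_x((1-\eps)r)$ is at least $(10T)^{-d}e^{-\eps L}\mu$.
By Chernoff's bound and the Borel--Cantelli lemma, at least half this number occur, $\Pp$-a.s.\ for large $n$.

Choose one chamber and its door for each such $x$, and let $\mathcal K_n$ be the family of these chambers.
They are disjoint, and they lie in $\Cn$ by (B2) and Lemma \ref{known} (a).
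Given a starting vertex $a$, let $S$ be the set of doors of the chambers that do not contain $a$. Then
$$\log|S|\ge\log(1+\mu)-2\eps L\ge cL.$$
Distinct doors are more than $T$ apart.
So (B3) and Lemma \ref{hitting} allow us to apply Lemma \ref{general} (b) with $\delta=\eps$ and $h=M(1-\eps)r-Cn^d$.
Here $h/H\ge c$, since $H\le CML$.
Thus, with $t_-:=M(\Psi-C_2\eps L^2)$ and $C_2$ large,
\begin{equation}\label{lower}
\max_aP_a(\text{every $K\in\mathcal K_n$ is visited by time }t_-)\le Ce^{-c\eps^2L},
\end{equation}
because a chamber can be entered only through its door.

As $\eps^2L=L^{1-\eta}$, the bound (\ref{lower}) also gives $\tcov(\Cn)\ge t_--ML$.
Hence $t_-$ and $t_+$ both differ from $\tcov(\Cn)$ by at most $C\eps n^dL^2$.
Taking $c_1$ large, we get
$$\tcov(\Cn)-w_n\le t_-,\qquad t_++n^d+2\le\tcov(\Cn)+w_n.$$
Theorem \ref{late} now follows from (\ref{lower}).

\medskip\noindent Step 3: The lamps.
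Start with all lamps equal to $0$, and consider the event that all lamps in some $K\in\mathcal K_n$ equal $0$.
By Theorem \ref{late}, its probability at time $\tcov(\Cn)-w_n$ tends to $1$.
Its stationary probability is at most $|B|\,2^{-L^{1+\eta}}$, which tends to $0$.
This proves the first limit in Theorem \ref{main}.

Given a trajectory of $X$ with $\tau_{\mathrm{cov}}\le t$, where $t\ge1$, the lamps are uniform at every later time.
The Markov property at time $t$ therefore gives
$$\Delta_{\Cn}(t+t')\le\max_aP_a(\tau_{\mathrm{cov}}>t)+\max_a\|P^{t'}(a,\cdot)-\pi\|_{\mathrm{TV}}.$$
For $t=\lceil t_+\rceil$ and $t'=n^d$, both terms tend to $0$, by (\ref{upper}) and Lemma \ref{heat}.
This proves the second limit. $\Box$

\subsection{Stretching the lattice}\label{sub_stretch}
The construction in this subsection is deterministic.
Fix $y\in B$ and $\alpha=(\alpha_1,\alpha_2)\in[0,1]^2$.
We write $z_1,\dots,z_d$ for the coordinates of $z-y$, and $e_1,\dots,e_d$ for the standard basis. For $i=1,2$, put
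$$h_i(j):=\lfloor\alpha_i|j|\rfloor,\qquad g_i(z):=z_i-h_i(z_3),\qquad t_i(z):=\min\{\max\{g_i(z),0\},3\}.$$
Each $g_i$ changes by at most $1$ along an edge. Define
$$\varphi(z):=z-t_1(z)e_1-t_2(z)e_2,$$
$$\Gamma:=\{z\in\Z^d:0\le g_i(z)\le3\text{ for some }i\in\{1,2\}\}.$$
The map $\varphi$ collapses the two layers that form $\Gamma$ onto the surfaces $\{g_i=0\}$.
We view its domain as a stretched copy of the lattice.
For $u\in\Z^d$, let $\mathrm{rim}(u)$ be the set of $z\in\varphi^{-1}(u)$ for which $t_1(z)$ and $t_2(z)$ are not both in $\{1,2\}$.

\begin{lem}\label{stretch}
(a) We have $|\varphi(z)-z|_\infty\le3$ and $\varphi(B)\subset B$. Adjacent vertices have images at $\ell^1$-distance at most $3$.

(b) The set $\mathrm{rim}(u)$ is connected and has at most $12$ vertices. It is a single vertex if $u\notin\Gamma$.

(c) To each edge $e=\{u,u'\}$ one can assign an edge $\hat e$, called its lift, that joins $\mathrm{rim}(u)$ to $\mathrm{rim}(u')$, in such a way that every edge with no endpoint in $\Gamma$ is a lift.
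\end{lem}
{\it Proof.}
If $t_i(z)>0$, then the $i$-th coordinate of $\varphi(z)-y$ lies between $h_i(z_3)\ge0$ and $z_i$.
Hence $\varphi(B)\subset B$. The rest of (a) is immediate.

The fibre $\varphi^{-1}(u)$ is a product of two factors, in the directions $e_1$ and $e_2$.
The $i$-th factor is a segment of four vertices if $g_i(u)=0$, and a single vertex otherwise.
So $\mathrm{rim}(u)$ is a vertex, a segment, or the perimeter of a $4\times4$ square. This gives (b).

For (c), put $a_i:=0$ if $g_i\le0$ at both $u$ and $u'$, and $a_i:=3$ otherwise.
In the second case $g_i\ge0$ at both vertices. Define $\hat e:=e+a_1e_1+a_2e_2$.
Then $t_i=a_i$ at both endpoints of $\hat e$, so these lie in $\mathrm{rim}(u)$ and $\mathrm{rim}(u')$.
Suppose that an edge $e'$ has no endpoint in $\Gamma$.
For each $i$, either $g_i<0$ at both endpoints or $g_i>3$ at both.
Hence $\varphi(e')$ is an edge, and its lift is $e'$. $\Box$

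\medskip
Lifted paths can avoid the interiors of the $4\times4$ squares, and we use these interiors for a tunnel. Set
$$D:=\lceil L^{9/10}\rceil,\qquad m:=\lceil L^{1/d+\eta}\rceil,$$
and for $0\le j\le D$ put
$$I_j:=\{z:z_3=j,\ g_1(z),g_2(z)\in\{1,2\},\ z_i=0\text{ for }i\ge4\}.$$
Since $h_i(j+1)-h_i(j)\in\{0,1\}$, the blocks $I_j$ and $I_{j+1}$ are adjacent.
Thus the \emph{tunnel} $I:=I_0\cup\dots\cup I_D$ is connected, and it meets no rim.
At its far end we place the cube
$$\Lambda:=y+(h_1(D)+1)e_1+(h_2(D)+1)e_2+De_3+\{0,\dots,m-1\}^d.$$
Let $\partial\Lambda$ be the union of its faces.
The set $I\cap\Lambda$ is nonempty and lies in $\partial\Lambda$. Finally, put
$$\Theta:=I\cup\Lambda,\qquad b:=y+e_2.$$
Then $b\in\mathrm{rim}(y)$ and $b+e_1\in I_0$.

\subsection{Attaching a chamber}\label{sub_key}
{\it Proof of Proposition \ref{key}.}
By reflection, we may assume that all coordinates of $x$ are nonpositive.
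Then a vertex of $B$ within distance $CL$ of $x$ stays in $B$ when its coordinates are increased by at most $CL$.
In particular, the tunnel, the cube and the rims used below lie in $B$, even when $x$ is on the boundary.

For $\omega\in\mathcal A_x(r)$, let $\gamma$ be the first path satisfying (A1) in some fixed ordering.
Let $W$ be the union of $\gamma$ and the set of bad vertices of $B(x,3T)$, so that $|W|\le Ck^dL$.
Put $\rho:=\rho_T(x)$.
Let $v$ be the voltage of the unit current from $x$ to $B\setminus B(x,T)$, set to zero outside $B(x,T)$ and on all other open clusters.
A unit current carries at most one unit through any edge. Thus
\begin{equation}\label{voltage}
v(x)=\rho,\qquad\En(v)=\rho,\qquad|\nabla v(e)|\le1\text{ for open }e.
\end{equation}

\medskip\noindent Step 1: Choice of the surfaces.
Let $s:=\lceil L^{1/(2d)}\rceil$, and follow $\gamma$ until it first reaches distance $s$ from $x$.
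This initial segment has at most $(2s+1)^d\le CL^{1/2}$ vertices.
By (\ref{voltage}), each of its vertices $y$ satisfies
\begin{equation}\label{c0}
y\in\gamma\cap B(x,s),\qquad v(y)\ge\rho-CL^{1/2}.
\end{equation}
Some coordinate changes by $s$ along the segment. We exchange it with the third coordinate.
The segment then contains $s$ vertices with distinct third coordinates.
Pick $y$ uniformly among these, and independently pick $\alpha$ uniformly in $[0,1]^2$.

If a vertex $z$ is within distance $R\ge1$ of $\Gamma$, then $\big|z_i-\alpha_i|z_3|\big|\le2R+4$ for some $i\in\{1,2\}$.
Given $y$, this has probability at most $CR/(1+|z_3|)$.
As $y$ varies, $z_3$ takes $s$ distinct integer values. Therefore, for every fixed $z$,
\begin{equation}\label{thin}
\mathrm{Prob}\big(z\text{ is within distance $R$ of }\Gamma\big)\le\frac{CR\log s}s.
\end{equation}
Consider the following three conditions.
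\begin{itemize}
\item[(C1)] At most $L^{1-\eta}$ vertices of $W$ are within distance $10$ of $\Gamma$.
\item[(C2)] The open edges with an endpoint within distance $11k$ of $\Gamma$ contribute at most $k^{-2d-1}\rho$ to $\En(v)$.
\item[(C3)] No vertex of $\gamma$ is within distance $3$ of $\Lambda$.
\end{itemize}
By (\ref{thin}) and Markov's inequality, (C1) and (C2) fail with probability at most
$$\frac{Ck^dL^\eta\log s}s\quad\text{and}\quad\frac{Ck^{2d+2}\log s}s,$$
respectively. Both bounds tend to zero, since $(2d+2)\eta<1/(2d)$.
Given $y$, a fixed vertex can be within distance $3$ of $\Lambda$ only if each $\alpha_i$ lies in a given interval of length $Cm/D$.
So (C3) fails with probability at most $CL(m/D)^2$.
This tends to zero, since $1+2/d+2\eta<9/5$.

Hence each $\omega\in\mathcal A_x(r)$ admits a coordinate direction and a vertex $y$ for which (\ref{c0}) and (C1)--(C3) hold on a set of $\alpha$ of measure at least $1/2$.
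There are at most $d(2s+1)^d$ choices of the direction and of $y$.
By Fubini's theorem, there is a \emph{deterministic} choice of the direction, $y$ and $\alpha$ such that the event
$$\mathcal A':=\mathcal A_x(r)\cap\{\text{(\ref{c0}) and (C1)--(C3) hold}\}$$
satisfies
\begin{equation}\label{pigeon}
\Pp(\mathcal A')\ge cL^{-1/2}\,\Pp(\mathcal A_x(r)).
\end{equation}
We fix this choice. The objects $\varphi$, $\Gamma$, $\Theta$ and $b$ are now deterministic.

\medskip\noindent Step 2: A second configuration.
Call an edge of $B$ \emph{copied} if it is a lift $\hat e$ and has no endpoint in $\Theta$. Call all other edges of $B$ \emph{fresh}.
Define $\omega'(\hat e):=\omega(e)$ on copied edges.
Give the fresh edges independent Bernoulli$(p)$ states, independent of $\omega$.
Distinct copied edges copy distinct edges of $B$, so $\omega'$ has the law $\Pp$ on $B$.

Given $\omega\in\mathcal A'$, we impose the following on the fresh edges. Bad vertices always refer to $\omega$.
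\begin{itemize}
\item[(P1)] For each $u\in\gamma$, all edges inside $\mathrm{rim}(u)$ are open.
\item[(P2)] Any other fresh edge with no endpoint in $\Theta$ is closed if it has an endpoint in $\Gamma\cap B(x,2T)$ within distance $10$ of a bad vertex.
\item[(P3)] The edges inside $I$, the edges inside $\partial\Lambda$, and $\{b,b+e_1\}$ are open. All other edges between $\Theta$ and $B\setminus\Theta$ are closed.
\item[(P4)] At least $\theta m^d/2$ vertices of $\Lambda$ are joined to $\partial\Lambda$ by open paths in $\Lambda$.
\end{itemize}
The edges in (P1) are fresh, since $\varphi$ collapses them.
By (C3), the rims of the vertices of $\gamma$ are disjoint from $\Theta$.
Condition (P4) depends only on edges with an endpoint in $\Lambda\setminus\partial\Lambda$.
So the four conditions concern disjoint sets of fresh edges.

By (C1) and Lemma \ref{stretch} (b), conditions (P1) and (P2) prescribe at most $CL^{1-\eta}$ edges.
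Condition (P3) prescribes at most $C(D+m^{d-1})\le CL^{1-\eta}$ edges.
The number of vertices counted in (P4) is at most $m^d$ and has mean at least $\theta m^d$, so (P4) has probability at least $\theta/2$.
Since $0<p<1$, on $\mathcal A'$ we have
\begin{equation}\label{cost}
\mathrm{Prob}\big(\text{(P1)--(P4)}\mid\omega\big)\ge\exp(-CL^{1-\eta}).
\end{equation}
The product of the factors in (\ref{pigeon}) and (\ref{cost}) exceeds $e^{-\eps L}$ for large $n$.
It remains to show that $\omega\in\mathcal A'$ and (P1)--(P4) imply $\omega'\in\mathcal B_x((1-\eps)r)$.

\medskip\noindent Step 3: The chamber and its connection.
Let $K$ be the $\omega'$-open cluster of $b+e_1$ in $\Theta$. Note that $\Theta\cup\{b\}\subset B(x,L)$.
By (P3) and (P4), we have $|K|\ge\theta m^d/2\ge L^{1+\eta}$, and $\{b,b+e_1\}$ is the only open edge leaving $K$.
This is (B1).

The lifts of the edges of $\gamma$ have no endpoint in $\Theta$, so they are copied and open.
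With (P1), they connect the rims of all vertices of $\gamma$.
These rims lie in $B(x,T)$. They contain $b$, and a vertex at distance at least $2\kappa L-s-4\ge\kappa L$ from $b$.
This is (B2).

\medskip\noindent Step 4: The resistance at the door.
Let $F$ be obtained from $v$ by Lemma \ref{extension} in the configuration $\omega$.
The cluster of $x$ has diameter at least $k$, so $F(y)=v(y)$. Define
$$F'(z):=\begin{cases}F(\varphi(z))&\text{if }z\in B\setminus\Theta,\\ v(y)&\text{if }z\in\Theta.\end{cases}$$
Then $F'(b)=v(y)$.
By Lemma \ref{extension} (b), $F'$ is supported in $B(x,T+2k+3)\subset B(b,2T)$.
We bound its energy $\En'(F')$ in the configuration $\omega'$.

Open edges with an endpoint in $\Theta$ contribute nothing, by (P3).
Copied edges contribute at most $\En(F)\le\rho$.

Let $e'=\{z,z'\}$ be any other open edge.
It is not a lift, so by Lemma \ref{stretch} (c) we may assume $z\in\Gamma$.
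Its contribution is zero if it lies inside a rim or if $z\notin B(x,2T)$.
Otherwise (P2) shows that all vertices of $B(z,10)$ are $k$-good in $\omega$.
By Lemma \ref{stretch} (a), a lattice path of at most three edges in $B(z,4)$ joins $\varphi(z)$ to $\varphi(z')$.
Applying Lemma \ref{extension} (c) to these edges, we get
$$|\nabla F'(e')|^2\le Ck^d\sum_{e\ \omega\text{-open in }B(z,11k)}|\nabla v(e)|^2.$$
When we sum over $e'$, each edge $e$ appears at most $Ck^d$ times, and only edges counted in (C2) appear.
The total is at most $Ck^{2d}\cdot k^{-2d-1}\rho$. Altogether,
$$\En'(F')\le(1+C/k)\rho.$$
By the Dirichlet principle and (\ref{c0}), in the configuration $\omega'$ we have
$$\rho_{2T}(b)\ge\frac{F'(b)^2}{\En'(F')}\ge\frac{(\rho-CL^{1/2})^2}{(1+C/k)\rho}\ge(1-\eps)\rho\ge(1-\eps)r.$$
The third inequality holds because $\rho\ge\eps L$, so that both $L^{1/2}/\rho$ and $1/k$ are $o(\eps)$.
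This is (B3), and the proof is complete. $\Box$

\begin{thebibliography}{99}
\bibitem{Ab} Y. Abe. Effective resistances for supercritical percolation clusters in boxes. arXiv:1306.5580.
\bibitem{ADS} M. Aizenman, F. Delyon and B. Souillard. Lower bounds on the cluster size distribution. {\it J. Stat. Phys.} {\bf 23} (1980).
\bibitem{AP} P. Antal and A. Pisztora. On the chemical distance for supercritical Bernoulli percolation. {\it Ann. Probab.} {\bf 24} (1996).
\bibitem{BM} I. Benjamini and E. Mossel. On the mixing time of simple random walk on the super critical percolation cluster. arXiv:math/0011092.
\bibitem{DDMP} A. Dembo, J. Ding, J. Miller and Y. Peres. Cut-off for lamplighter chains on tori: dimension interpolation and phase transition. {\it Probab. Theory Related Fields} {\bf 173} (2019); arXiv:1312.4522.
\bibitem{DKN} A. Dembo, T. Kumagai and C. Nakamura. Cutoff for lamplighter chains on fractals. {\it Electron. J. Probab.} {\bf 23} (2018); arXiv:1711.02788.
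\bibitem{HJ} O. H\"aggstr\"om and J. Jonasson. Rates of convergence for lamplighter processes. {\it Stochastic Process. Appl.} {\bf 67} (1997).
\bibitem{LPW} D. A. Levin, Y. Peres and E. L. Wilmer. {\it Markov Chains and Mixing Times}. American Mathematical Society, 2009.
\bibitem{MR} P. Mathieu and E. Remy. Isoperimetry and heat kernel decay on percolation clusters. {\it Ann. Probab.} {\bf 32} (2004).
\bibitem{Ma} P. Matthews. Covering problems for Markov chains. {\it Ann. Probab.} {\bf 16} (1988).
\bibitem{MP} J. Miller and Y. Peres. Uniformity of the uncovered set of random walk and cutoff for lamplighter chains. {\it Ann. Probab.} {\bf 40} (2012); arXiv:0912.5523.
\bibitem{PR} Y. Peres and D. Revelle. Mixing times for random walks on finite lamplighter groups. {\it Electron. J. Probab.} {\bf 9} (2004).
\bibitem{Pi} A. Pisztora. Surface order large deviations for Ising, Potts and percolation models. {\it Probab. Theory Related Fields} {\bf 104} (1996).
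\end{thebibliography}

\end{document}
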